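\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\bR{\mathbb R}
\def\fg{\mathfrak g}
\def\cE{\mathcal E}
\def\eps{\varepsilon}
\def\tM{\widetilde M}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dom}{dom}

\title{Homogenisation of the Hodge Laplacian\\ on nilpotent coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the bottom of the spectrum of the Hodge Laplacian on nilpotent coverings of closed manifolds with an arbitrary metric. We show that it is governed by a left-invariant model built from the harmonic forms of two consecutive degrees. In pure degrees, we deduce exact heat asymptotics, with a constant given by the Rumin complex, and a local limit theorem. We also compute the constant for Heisenberg manifolds.
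\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The large time decay of heat on the differential forms of a covering $\tM$ of a closed Riemannian manifold $M$ was first studied by S. Novikov and M. Shubin \cite{NS}. M. Gromov and M. Shubin \cite{GS} proved that the spectral density near $0$ is a homotopy invariant up to a bounded change of scale. The rate of decay is therefore topological. Their theorem leaves open whether there is a true leading term, and how that term depends on the metric. This paper addresses these two questions when the deck group $\Gamma$ is nilpotent.

On functions, the answers are well understood. M. Kotani and T. Sunada \cite{KS} treated abelian coverings, where the metric enters through the volume and the Albanese torus. For nilpotent groups, we refer to the limit theorems of G. Alexopoulos \cite{Al} and S. Ishiwata \cite{Is}, to the homogenisation of C. Vernicos \cite{Ve}, and to the recent Floquet--Bloch analysis of A. Katsuda \cite{Ka1,Ka2}. On forms, J. Lott \cite{Lo} considered abelian coverings, and he and L. Schubert \cite{Sc} considered left-invariant metrics on Heisenberg groups. M. Rumin \cite{Ru1,Ru2} used the complex that now carries his name to estimate the rate of decay on graded groups, and found it when the cohomology has a single weight in each of two consecutive degrees. To our knowledge, no leading term has been obtained on forms for a non-abelian nilpotent covering with a general metric, even on the $1$-forms of a three-dimensional Heisenberg manifold.

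\smallskip

We work on $p$-forms and assume that $\tM$ has no real cohomology in degrees $1,\dots,p$. This covers every degree on a nilmanifold, and degree one on the universal covering of any closed manifold with infinite virtually nilpotent fundamental group. Let $G$ be the Malcev completion of $\Gamma$. The harmonic forms of $M$ define scalar products on $H^p(\fg)$ and $H^{p+1}(\fg)$. Our main result, Theorem \ref{thm_main}, says that the bottom of the coexact spectrum sees nothing else of the metric. For every nilpotent $\Gamma$, the spectral density agrees with that of a left-invariant model on $G$ up to a change of scale $1+O(\lambda^\delta)$, and the resolvents agree in operator norm up to $O(\lambda^\delta)$.

Suppose moreover that the cohomology of the asymptotic cone has single weights $w$ and $w+r$ in degrees $p$ and $p+1$, and let $Q$ be the growth degree of $\Gamma$. Then the spectral density is equivalent to $c\,\lambda^{Q/r}$, where $c$ is computed from the Rumin complex of the cone (Theorem \ref{thm_pure}), and the heat kernel satisfies a local limit theorem (Theorem \ref{thm_llt}). For instance, for any metric on the circle bundle of Euler number $k>0$ over the $2$-torus,
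$$
\tr_\Gamma e^{-t\Delta_1}\sim \frac{k\,\det q}{32\,t}\qquad (t\to\infty),
$$
where $q$ is the Gram matrix of an integral basis of harmonic $1$-forms. When there are several weights, we obtain the reduction to the model but no explicit asymptotics.

\smallskip

Comparing spectra through chain homotopies is the method of \cite{GS}, and comparing them with the Rumin complex is the method of \cite{Ru1,Ru2}. The new point is that the chain maps can be made asymptotically unitary at the bottom of the spectrum. The errors are then summable over dyadic scales, which also lets us treat groups without dilations. Our resolvent estimate has the form introduced for periodic operators on $\bR^n$ by M. Birman and T. Suslina \cite{BS}. A different limit leading to the Rumin complex, on a fixed compact contact manifold, is studied in \cite{AQ}.

\smallskip

Section \ref{sec_G} concerns left-invariant complexes on $G$, and Section \ref{sec_rumin} the Rumin complex of the cone. The main theorem is proved in Section \ref{sec_main}, and the asymptotics in Section \ref{sec_pure}. We end with the computations for Heisenberg manifolds.

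\section{The left-invariant de Rham complex of a nilpotent Lie group $G$}\label{sec_G}

This section fixes our notation and establishes two estimates on the group itself.

\subsection{Generalities and notation}

\subsubsection{Spectral densities}
Let a discrete group $\Gamma$ act freely, properly and cocompactly on a manifold with an invariant density. Let $d$ be an invariant differential operator between Euclidean bundles, with its maximal domain in $L^2$. We set $L=d^*d$. We denote by $P$ the orthogonal projection onto $(\ker d)^\perp$, by $P_\lambda$ the spectral projection of $L$ for $(0,\lambda^2]$, and by $\cE(\lambda)$ the range of $P_\lambda$. The spectral density and the heat trace of $d$ are
$$
N(\lambda)=\tr_\Gamma P_\lambda,\qquad 
\Theta(t)=\tr_\Gamma(e^{-tL}P)=\int_0^\infty e^{-t\lambda^2}\,dN(\lambda).
$$
See \cite{Lu} for the von Neumann trace $\tr_\Gamma$. We write $N\simeq N'$ if there are $C,\delta>0$ such that, for all small $\lambda$,
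$$
N\big((1-C\lambda^\delta)\lambda\big)\le N'(\lambda)\le N\big((1+C\lambda^\delta)\lambda\big).
$$

\begin{lemma}\label{lem_minmax}
Let $d'$ be a second such operator. Let $U:\cE(\lambda)\to\dom d'$ be bounded and equivariant, with $\|P'Uu\|\ge a\|u\|$ and $\|d'Uu\|\le b\|u\|$ for some $a,b>0$. Then $N(\lambda)\le N'(b/a)$.
\end{lemma}

\begin{proof}
If $u\neq0$ and $P'_{b/a}Uu=0$, then $\|d'Uu\|>(b/a)\|P'Uu\|\ge b\|u\|$, which is impossible. So $P'_{b/a}U$ is injective, and the inequality between von Neumann dimensions follows.
\end{proof}

\subsubsection{Left-invariant scalar products}
Let $G$ be a simply connected nilpotent Lie group of dimension $n\geq1$ which contains a lattice, and fix a Haar measure. Traces of left-invariant operators are taken per unit volume, so they equal $\tr_\Gamma$ when $\Gamma$ has covolume $1$. Choose a basis $X_1,\dots,X_n$ of $\fg$ with $[\fg,X_i]\subset\operatorname{span}\{X_j:j>i\}$, and let $\omega^i$ be the dual basis. Forms are functions with values in $\Lambda^\bullet\fg^*$, and
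$$
d=d_0+\sum_i\omega^i\wedge X_i ,
$$
where $d_0$ is the Chevalley--Eilenberg differential and $X_i$ differentiates the coefficients. We write $X^\alpha$ for a product of $|\alpha|$ of the $X_i$.

We put an arbitrary scalar product on each $\Lambda^j\fg^*$; these need not come from a metric on $\fg$. Let $\Box_0=d_0d_0^*+d_0^*d_0$, and let $\Pi_0$ be the orthogonal projection onto $E_0=\ker\Box_0$. The isomorphism $E_0^j\cong H^j(\fg)$ induces a scalar product on cohomology. Every scalar product on $H^j(\fg)$ arises in this way: choose cocycles representing an orthonormal basis, and declare them orthonormal and orthogonal to the coboundaries.

The operator $D=d+d^*$ is elliptic. It is essentially self-adjoint on $C_c^\infty$ and has finite propagation speed \cite{Ch}. With $\Delta=D^2$, elliptic regularity and left invariance give
\begin{equation}\label{eq_ell}
\|X^\alpha u\|\le C_m\|(1+\Delta)^mu\|,\qquad |\alpha|\le 2m.
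\end{equation}
A \emph{compact family} will mean a compact set of structure constants, in a basis as above, and of scalar products. The constants in \eqref{eq_ell} are uniform in compact families.

\subsection{Forms at the bottom of the spectrum}
The cohomology of $\fg$ with coefficients in a non-trivial irreducible unitary representation vanishes. The next lemma is a quantitative version of this classical fact.

\begin{lemma}\label{lem_low}
There is $\delta\in(0,1]$, depending only on $n$, with the following property. If $0<\mu\le1$ and $u$ lies in the spectral subspace of $\Delta$ for $[0,\mu^2]$, then for every $m$
\begin{equation}\label{eq_low}
\|u-\Pi_0u\|+\sum_{1\le|\alpha|\le m}\|X^\alpha u\|\le C_m\,\mu^\delta\|u\|.
\end{equation}
The constant is uniform in compact families in which the positive spectrum of $\Box_0$, in the degree of $u$, is bounded away from $0$.
\end{lemma}

\begin{proof}
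Assume $\|u\|=1$. By \eqref{eq_ell}, each $\|X^\alpha u\|$ is bounded. Fix $i$, put $X=X_i$, and let $\iota_X$ be the interior product. Cartan's formula reads
$$
d\iota_X+\iota_Xd=X+\nu,\qquad \nu=d_0\iota_X+\iota_Xd_0 .
$$
The matrix $\nu$ commutes with $X$, and $\nu^k=0$ for $k=2^n$. Hence
$$
X^{2k}=(d\iota_X+\iota_Xd)\,S,\qquad S=\sum_{l=0}^{2k-1}X^{2k-1-l}(-\nu)^l .
$$
Since $X+\nu$ commutes with $d$, we have $[d,X]=-[d,\nu]=\sum_l\omega^l\wedge[X_l,X]$. The $X_j$ with $j>i$ span an ideal. Therefore $[d,S]=\sum_{j>i}S_jX_j$ for some left-invariant matrix differential operators $S_j$. We obtain
$$
\|X^ku\|^2=\big|\langle \iota_XSu,d^*u\rangle+\langle\iota_XS\,du,u\rangle+\langle\iota_X[d,S]u,u\rangle\big|
\le C\Big(\mu+\sum_{j>i}\|X_ju\|\Big),
$$
after moving $S$ and the $S_j$ to the other side in the last two terms. As $X$ is skew-adjoint, $\|Xu\|\le\|X^ku\|^{1/k}$. Descending induction on $i$ now bounds every $\|X_iu\|$ by a constant times a positive power of $\mu$.

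If $X^\alpha=X^\beta X_i$, then $\|X^\alpha u\|^2=\langle X_iu,(X^\beta)^*X^\alpha u\rangle\le C\|X_iu\|$. Finally, $\|(d_0+d_0^*)u\|\le\mu+C\sum_i\|X_iu\|$, and this controls $u-\Pi_0u$.
\end{proof}

In particular, $\Delta$ has no kernel in $L^2$. Note also that \eqref{eq_low} applies to the elements of $\cE(\mu)$ and of $d\cE(\mu)$.

\subsection{Changing the scalar products}

\begin{proposition}\label{prop_change}
Consider two choices of scalar products on $\Lambda^\bullet\fg^*$ which induce the same scalar products on $H^p(\fg)$ and on $H^{p+1}(\fg)$. The spectral densities of $d$ on $p$-forms satisfy $N\simeq N'$. This holds uniformly in compact families in which both operators $\Box_0$ have their positive spectrum bounded away from $0$ in degrees $p$ and $p+1$.
\end{proposition}

\begin{proof}
For $e\in E_0$ of degree $p$ or $p+1$, let $e'\in E_0'$ be the cohomologous element, so that $|e'|'=|e|$. Choose a matrix $K:\Lambda^{p+1}\fg^*\to\Lambda^p\fg^*$ with $d_0Kb=(\Pi_0b)'-\Pi_0b$.

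On $\Lambda^p\fg^*$, write $\langle a,b\rangle'=\langle a,Vb\rangle$. If $d_0a=0$ and $e\in E_0^p$, then $\langle a,Ve'\rangle=\langle a,e\rangle$, since both sides are the scalar product of the cohomology classes. So $Ve'-e$ lies in the image of $d_0^*$, and we may choose $K':\Lambda^p\fg^*\to\Lambda^{p+1}\fg^*$ with $d_0^*K'a=V(\Pi_0a)'-\Pi_0a$. In a family as in the statement, $K$ and $K'$ can be taken uniformly bounded.

For $u\in\cE(\lambda)$, set
$$
v=u+K\,du,\qquad w=V^{-1}(u+d^*K'u).
$$
By Lemma \ref{lem_low}, $dv=(\Pi_0du)'+O(\lambda^\delta\|du\|)$ and $w=(\Pi_0u)'+O(\lambda^\delta\|u\|)$ in $L^2$. Hence
$$
\|dv\|'\le(1+C\lambda^\delta)\lambda\|u\|,\qquad \|w\|'\le(1+C\lambda^\delta)\|u\|.
$$
For $b\in\dom d$, we have $\langle b,w\rangle'=\langle b,u\rangle+\langle db,K'u\rangle$. This vanishes when $db=0$, so $w=P'w$. For $b=v$, it equals $(1+O(\lambda))\|u\|^2$. Therefore $\|P'v\|'\ge(1-C\lambda^\delta)\|u\|$. Lemma \ref{lem_minmax} gives one inequality, and the other follows by symmetry.
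\end{proof}

\section{The Rumin complex in pure degrees}\label{sec_rumin}

\subsection{The asymptotic cone and its Rumin complex}

\subsubsection{Weights}
Write $\fg=W_1\oplus\dots\oplus W_s$, where $W_i\oplus\dots\oplus W_s$ is the $i$-th term of the lower central series. Let $\delta_R$ act on $W_i$ by $R^i$, and set $Q=\sum_i i\dim W_i$. An element $a\in\Lambda^\bullet\fg^*$ has weight $w$ if $\delta_R^*a=R^wa$. The brackets
$$
[x,y]_\tau=\delta_\tau[\delta_{1/\tau}x,\delta_{1/\tau}y],\qquad 0<\tau\le1,
$$
are polynomial in $\tau$ and define groups $G_\tau\cong G$. Their value at $\tau=0$ defines the asymptotic cone $G_0$, which is a Carnot group. It contains a lattice, because the lower central series of $\fg$ is rational. In exponential coordinates, we give all the $G_\tau$ the same Haar measure. We say that $G$ is Carnot when the $W_i$ can be chosen, and have been chosen, so that $G=G_0$.

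\subsubsection{The operator $d_c$}
Suppose that $G$ is Carnot, and choose a metric on $\fg$ making the $W_i$ orthogonal. We use the following facts, due to Rumin \cite{Ru1,Ru2}; see \cite{FT} for a detailed construction. There is a left-invariant differential operator $h_E$ of degree $-1$ such that
$$
\Pi_E=1-dh_E-h_Ed
$$
is a projection, with $\Pi_E\Pi_0\Pi_E=\Pi_E$ and $\Pi_0\Pi_E\Pi_0=\Pi_0$. The Rumin differential $d_c=\Pi_0d\Pi_E$ acts on $E_0$-valued functions. The restriction $\iota$ of $\Pi_E$ to these functions and the operator $\varpi=\Pi_0\Pi_E$ are chain maps, and
$$
\varpi\iota=1,\qquad \iota\varpi=\Pi_E .
$$
The operator $\iota-1$ has no term of order zero. Finally, $d_c$ strictly increases weights, and its component from weight $w$ to weight $w'$ is homogeneous of degree $w'-w$.

\subsection{Pure degrees}

\begin{definition}
An integer $p$ with $0\le p<n$ is a \emph{pure degree} for $G$ if $H^p(\fg_0)$ and $H^{p+1}(\fg_0)$ each have a single weight, $w_p$ and $w_{p+1}$. We then set $r=w_{p+1}-w_p$.
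\end{definition}

Degree $0$ is always pure. Degree $1$ is pure when the relations in a minimal presentation of $\fg_0$ all have the same length, as for free nilpotent groups. All degrees are pure for the Heisenberg groups.

\begin{lemma}\label{lem_weights}
The smallest and the largest weight of $H^j(\fg_0)$ increase strictly with $j\in\{0,\dots,n\}$. If $p$ is pure and $j\in\{p,p+1\}$, every class in $H^j(\fg)$ is represented by a cocycle with weights at most $w_j$. Taking its part of weight $w_j$ defines an isomorphism $\sigma:H^j(\fg)\to H^j(\fg_0)$.
\end{lemma}

\begin{proof}
On $G_0$, a constant $e\in E_0^{j+1}$ is $d_c$-closed. It is $d_c$-exact, since $G_0$ is contractible. As $H^n(\fg_0)\ne0$, all the $H^j(\fg_0)$ are non-zero. As $d_c$ strictly increases weights, their smallest weights increase strictly. Poincar\'e duality exchanges the weights $w$ and $Q-w$, which gives the claim on the largest weights.

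The forms with weights at most $w$ filter the complex $\Lambda^\bullet\fg^*$. The first page of the spectral sequence is $H^\bullet(\fg_0)$, and its differentials strictly lower the weight. By the first part, none of them starts or ends in degree $p$ or $p+1$.
\end{proof}

\subsection{The spectrum of $d_c$}

\begin{proposition}\label{prop_rumin}
Let $G$ be Carnot and $p$ be pure, and give $E_0^p$ and $E_0^{p+1}$ any scalar products. The spectral density of $d_c$ in degree $p$ equals $c\lambda^{Q/r}$ with $0<c<\infty$. The estimate \eqref{eq_low} holds on $\cE(\mu)$ and on $d_c\cE(\mu)$ with $\delta=1/r$. For each $\alpha$, the operator $X^\alpha(1+L)^{-m}P$ is bounded when $m$ is large.
\end{proposition}

\begin{proof}
We follow Rumin's argument for hypoellipticity. Let $D_w$ be the restriction of $d_c$ to the part of weight $w$ of $E_0^{p-1}$. Choose positive integers $a,b_w$ such that
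$$
\mathcal R=(d_c^*d_c)^a+\sum_w(D_wD_w^*)^{b_w}
$$
is homogeneous. Let $\pi$ be a non-trivial irreducible unitary representation of $G$. Some $z\in\fg$ acts in $\pi$ by a non-zero scalar. On forms with coefficients in the smooth vectors of $\pi$, the operator $d\iota_z+\iota_zd$ is this scalar plus a nilpotent matrix, so it is invertible. This complex is therefore exact, and so is its retract $\pi(d_c)$. A smooth vector killed by $\pi(\mathcal R)$ is closed and coclosed, and hence zero.

We use the Rockland theorem for systems \cite{HN,DH}. It states that if a homogeneous left-invariant matrix differential operator $\mathcal R$ is injective on the smooth vectors of every such $\pi$, then for each $\alpha$ and all large $m$
$$
\|X^\alpha u\|\le C(\|\mathcal R^mu\|+\|u\|)\qquad\text{whenever } u,\ \mathcal R^mu\in L^2 .
$$
On the range of $P$ we have $D_w^*=0$, so $\mathcal R=L^a$ there. This proves the last assertion, and shows that $P_1$ has a smooth kernel and a finite trace.

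Since $d_c$ is homogeneous of degree $r$, dilations give $N(\lambda)=N(1)\lambda^{Q/r}$. We have $N(1)>0$ because $d_c\neq0$, as seen in the proof of Lemma \ref{lem_weights}. Take the $X_i$ homogeneous, and let $[\alpha]$ be the homogeneous degree of $X^\alpha$. Dilations also give $\|X^\alpha u\|\le C\mu^{[\alpha]/r}\|u\|$ on $\cE(\mu)$. If $u_k$ is the component of $u$ in $\cE(2^{-k}\mu)\ominus\cE(2^{-k-1}\mu)$, then
$$
\|X^\alpha d_cu_k\|\le C(2^{-k}\mu)^{1+[\alpha]/r}\|u_k\|\le2C(2^{-k}\mu)^{[\alpha]/r}\|d_cu\| .
$$
Summing over $k\ge0$ proves \eqref{eq_low} for $d_cu$.
\end{proof}

\section{Homogenisation on a nilpotent covering}\label{sec_main}

\subsection{The covering and its models}\label{subsec_setting}

\subsubsection{The Hodge scalar products}
Let $M$ be a closed connected manifold with a smooth positive density and a smooth scalar product on each bundle $\Lambda^jT^*M$. These may come from a Riemannian metric, but need not. Let $\tM\to M$ be a connected normal covering whose deck group $\Gamma$ is a lattice in $G$, and normalise the Haar measure so that $\Gamma$ has covolume $1$. We fix $0\le p<n$ and assume from now on that
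\begin{equation}\label{eq_acyclic}
H^j(\tM;\bR)=0\qquad\text{for }1\le j\le p .
\end{equation}
A prime will mark the objects $L',P',\cE',N',\Theta'$ attached to $d$ on the $p$-forms of $\tM$.

\begin{remark}
If the deck group is only infinite and virtually nilpotent, it has a subgroup of finite index which is such a lattice. We may replace $M$ by the corresponding finite covering, and this multiplies all traces by the index.
\end{remark}

As $G$ is contractible, there is a smooth equivariant map $\phi:\tM\to G$. By Nomizu's theorem \cite{No}, invariant forms compute the cohomology of $\Gamma\backslash G$. By \eqref{eq_acyclic} and the Cartan--Leray spectral sequence, $\phi^*:H^j(\fg)\to H^j(M;\bR)$ is injective for $j\le p+1$. Let $\eta_e$ be the harmonic form representing $\phi^*e$. The \emph{Hodge scalar products} on $H^p(\fg)$ and $H^{p+1}(\fg)$ are defined by
$$
|e|^2=\int_M|\eta_e|^2 .
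$$

\subsubsection{The models}
A \emph{model} is either of the following complexes on $G$:
\begin{itemize}
\item[1.] the de Rham complex, with any scalar products on $\Lambda^\bullet\fg^*$ which induce the Hodge scalar products in degrees $p$ and $p+1$;
\item[2.] if $G$ is Carnot and $p$ is pure, the Rumin complex with the Hodge scalar products on $E_0^p$ and $E_0^{p+1}$.
\end{itemize}
In both cases we write $d$ for the differential, and $L,P,P_\mu,\cE,N,\Theta$ for the associated objects in degree $p$. The estimate \eqref{eq_low} holds on $\cE(\mu)$ and on $d\cE(\mu)$.

Let $(e_a)$ be an orthonormal basis of $E_0^p$, and set $\eta_a=\eta_{e_a}$ and $u_a=\langle u,e_a\rangle$. Fix $\chi\in C_c^\infty(G)$ with integral $1$. The model is compared with the covering through the operator
$$
Ju(x)=\sum_a\Big(\int_G\chi(g)\,u_a(\phi(x)g)\,dg\Big)\,\eta_a(x),\qquad x\in\tM .
$$

\subsection{Local operators}
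Let each of $Y,Z$ be either $\tM$ or $G$, and put $\phi=\mathrm{id}$ on $G$. An operator from forms on $Z$ to forms on $Y$ is \emph{local} if its kernel is smooth and $\Gamma$-invariant, with support compact modulo $\Gamma$. Local operators are bounded on $L^2$. They are stable under adjoints, products, and composition with invariant differential operators. The operator $J$ is local.

A local operator $K$ also acts on $\Gamma$-invariant forms. This defines a smoothing operator $\bar K$ between the compact quotients, compatibly with products and adjoints. Every smoothing operator between the quotients arises in this way. Indeed, take $\rho\in C_c^\infty(G)$ with $\sum_\gamma\rho(\gamma g)=1$, and multiply the lifted kernel by $\sum_\gamma\rho(\gamma\phi(y))\rho(\gamma\phi(z))$.

\begin{lemma}\label{lem_freeze}
Let $K$ be a local operator defined on a model, and let $u\in\cE(\mu)\cup d\cE(\mu)$ with $\mu\le1$. Expand $\Pi_0u=\sum_a u_ae_a$ in a basis of $E_0$. Then
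$$
\Big\|Ku-\sum_a(u_a\circ\phi)\,Ke_a\Big\|\le C\mu^\delta\|u\| .
$$
\end{lemma}

\begin{proof}
By \eqref{eq_low}, we may replace $Ku$ with $K\Pi_0u$. At a point $y$, the difference is then $K$ applied to $\sum_a(u_a-u_a(\phi(y)))e_a$. It is bounded by a constant times the oscillation of $u$ on a ball of fixed radius about $\phi(y)$. By Sobolev's inequality, this oscillation is at most $C\sum_{1\le|\alpha|\le n+1}\|X^\alpha u\|_{L^2(B_y)}$, where $B_y$ is a slightly larger ball. We square, integrate in $y$, and use \eqref{eq_low} again.
\end{proof}

\begin{lemma}\label{lem_factor}
Let $K$ be a local operator defined on the $j$-forms of $\tM$, with $j\le p$. Assume that $Kd=0$ if $j\ge1$, and that $K1=0$ if $j=0$. Then $K=K'd$ for a local operator $K'$.
\end{lemma}

\begin{proof}
In a local frame, the kernel of $K$ at a point $y$ consists of smooth compactly supported $j$-currents on $\tM$. They are cycles, of total mass zero if $j=0$. They bound, by \eqref{eq_acyclic}. As $y$ varies in a small ball, their supports stay in a fixed compact set, and so they bound in a fixed relatively compact open set with a finite good cover. The proof of de Rham's theorem with compact supports, by the Poincar\'e lemma and the Mayer--Vietoris argument, provides primitives depending linearly and continuously on the cycle. They are therefore smooth in $y$, with supports in a fixed compact set.

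The equation $K=K'd$ is preserved under multiplication by functions of $y$. We can thus transport these solutions by $\Gamma$ and glue them with an invariant partition of unity.
\end{proof}

\subsection{The operators $A$, $B$ and $H$}

\begin{proposition}\label{prop_ABH}
For either model, there are local operators $A$ from the model to $\tM$, and $B$ from $\tM$ to the model, defined in degrees up to $p+1$ and commuting with $d$, with the following properties.
\begin{itemize}
\item[i.] There is an equivariant operator $H$ of degree $-1$ on $\tM$, with $H$ and $dH$ bounded, such that $v=ABv+dHv+Hdv$ for every $p$-form $v\in\dom d$.
\item[ii.] For $\mu\le1$ and $u\in\cE(\mu)\cup d\cE(\mu)$,
$$
\|A^*Au-u\|+\|d^*Au\|\le C\mu^\delta\|u\| .
$$
\item[iii.] For $\mu\le1$ and $u\in\cE(\mu)$, we have $\|Au-Ju\|\le C\mu^\delta\|u\|$.
\end{itemize}
\end{proposition}

\begin{proof}
Fix an even Schwartz function $f$ with $f(0)=1$ and $\hat f\in C_c^\infty(\bR)$. On $G$ and on $\tM$, the operator $f(D)$ is local by finite propagation speed, and it commutes with $d$. Moreover,
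\begin{equation}\label{eq_fD}
1-f(D)=dh+hd,\qquad h=d^*\,\frac{1-f(D)}{D^2},
\end{equation}
and both $h$ and $dh$ are bounded.

We begin with the de Rham model. Set $A_1=\phi^*f(D)$. For a form $\beta$ on $\Gamma\backslash G$, let $m(\beta)\in\Lambda^\bullet\fg^*$ be the mean of its coefficients, and set $\bar A_0\beta=\eta_{\Pi_0m(\beta)}$. Both $\bar A_0$ and $\bar A_1$ are smoothing chain maps which induce $\phi^*$ in cohomology. Let $T=\bar A_1-\bar A_0$. On each compact quotient, Hodge theory gives $1=\mathcal P+d\mathcal G+\mathcal Gd$, where $\mathcal P$ is the harmonic projection. Since $\mathcal PT\mathcal P=0$, we get
$$
T=d\bar K+\bar Kd,\qquad \bar K=\mathcal GT+\mathcal PT\mathcal G .
$$
The operator $\bar K$ is smoothing, so it lifts to a local operator $K$. We define
$$
A=A_1-dK-Kd .
$$
This is a local chain map with $\bar A=\bar A_0$. The map $e\mapsto\eta_e$ is an isometry in degrees $p$ and $p+1$, and $\Gamma$ has covolume $1$. Hence, for $e\in E_0$ in these degrees,
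\begin{equation}\label{eq_constants}
Ae=\eta_e,\qquad d^*Ae=0,\qquad A^*Ae=e .
\end{equation}
We also have $Je=\eta_e$ in degree $p$. Lemma \ref{lem_freeze}, applied to $A^*A$, $d^*A$ and $A-J$, proves ii. and iii.

Choose a local operator $B^0$ on functions with $B^01=1$. Lemma \ref{lem_factor}, applied successively to $dB^0,\dots,dB^p$, gives local operators with $B^{j+1}d=dB^j$ for $j\le p$. The operator $U=f(D)-AB$ on $\tM$ is local, commutes with $d$, and kills the constant $1$. Starting from $H_1^0=0$, the same lemma gives local operators with
$$
H_1^{j+1}d=U^j-dH_1^j,\qquad j\le p .
$$
Indeed, for $j\geq1$ the right-hand side composed with $d$ equals $d(U^{j-1}-H_1^jd)=ddH_1^{j-1}=0$. By \eqref{eq_fD}, property i. holds with $H=h+H_1$.

For the Rumin model, we carry out this construction with the projection $\Pi_0$ of Section \ref{sec_rumin}, and we replace $A,B,H$ by
$$
A\iota,\qquad \varpi B,\qquad H+Ah_EB .
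$$
The first two are local, and i. follows from $\iota\varpi=1-dh_E-h_Ed$. Since $\iota-1$ has no term of order zero, $A\iota$ sends a periodic $E_0$-valued function $\beta$ to $\eta_{m(\beta)}$. So \eqref{eq_constants} holds again, and so do ii. and iii.
\end{proof}

By i., there is no harmonic $L^2$ form $v\ne0$ of degree $p$ on $\tM$. Indeed, in the de Rham model $Bv$ is closed, hence a limit of exact forms by Lemma \ref{lem_low}, and so is $v=ABv+dHv$. The trace of $e^{-t\Delta}$ on $p$-forms is therefore the sum of the heat traces of $d$ in degrees $p$ and $p-1$. It suffices to study these.

\subsection{The covering and the model have the same low spectrum}

\begin{theorem}\label{thm_main}
Let $\tM$ be a nilpotent covering as in Section \ref{subsec_setting}, satisfying \eqref{eq_acyclic}. For either model, the following hold.
\begin{itemize}
\item[1.] The spectral densities satisfy $N'\simeq N$.
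\item[2.] There are $C,\delta>0$ such that, for $0<\lambda\le1$,
$$
\big\|(1+\lambda^{-2}L')^{-1}P'-J(1+\lambda^{-2}L)^{-1}PJ^*\big\|\le C\lambda^\delta .
$$
\item[3.] We have $\|e^{-tL'}P'-Je^{-tL}PJ^*\|\to0$ as $t\to\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\mu\le1$ and $\eps=\mu^\delta$, with $\delta\le1$ as in Proposition \ref{prop_ABH}. By ii., the operator $A$ changes norms on $\cE(\mu)$ and on $d\cE(\mu)$ by a factor $1+O(\eps)$. Let $u\in\cE(\mu)$, and let $v\in\dom d$ be a $p$-form on $\tM$. We pair the identity i. with $Au$, and its differential $dv=ABdv+dHdv$ with $Adu$. By ii., this gives
\begin{align}
|\langle v,Au\rangle-\langle Bv,u\rangle|&\le C(\eps\|v\|+\|dv\|)\|u\|,\label{eq_1}\\
|\langle dv,Adu\rangle-\langle dBv,du\rangle|&\le C\eps\|dv\|\,\|du\|.\label{eq_2}
\end{align}
Take $v=(1-P')Au$ in \eqref{eq_1}. Then $Bv$ is closed, hence orthogonal to $u$, and we get
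\begin{equation}\label{eq_3}
\|Au-P'Au\|\le C\eps\|u\| .
\end{equation}
Next, let $v=P'v\in\dom d$. By i., $v=P'APBv+P'Hdv$, since $A$ maps closed forms to closed forms. Also $\|(P-P_\mu)Bv\|\le\mu^{-1}\|dBv\|\le C\mu^{-1}\|dv\|$. With \eqref{eq_3}, we obtain
\begin{equation}\label{eq_4}
\|v-AP_\mu Bv\|\le C(\eps\|v\|+\mu^{-1}\|dv\|).
\end{equation}

\emph{Part 1.} Take $\mu=\lambda$. For $u\in\cE(\lambda)$, we have $\|P'Au\|\ge(1-C\eps)\|u\|$ and $\|dAu\|\le(1+C\eps)\lambda\|u\|$. Lemma \ref{lem_minmax} gives $N(\lambda)\le N'((1+C\lambda^\delta)\lambda)$ for small $\lambda$.

From now on, take $\mu=\lambda^{1/2}$. For $v\in\cE'(\lambda)$, set $u=P_\mu Bv$. By \eqref{eq_4}, $\|u\|\ge(1-C\eps)\|v\|$. By \eqref{eq_2},
$$
\|du\|^2=\langle dBv,du\rangle\le(1+C\eps)\|dv\|\,\|du\| .
$$
Lemma \ref{lem_minmax} gives $N'(\lambda)\le N((1+C\lambda^{\delta/2})\lambda)$ for small $\lambda$.

\emph{Part 2.} Let $R=(1+\lambda^{-2}L)^{-1}P$, and define $R'$ likewise. For unit vectors $f,g$, set $v=R'f$ and $u=P_\mu Rg$. Their norms are at most $1$, and those of $dv$ and $du$ are at most $\lambda$. The weak forms of the resolvent equations give
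$$
\langle v,Au\rangle+\lambda^{-2}\langle dv,Adu\rangle=\langle f,P'Au\rangle,\qquad
\langle Bv,u\rangle+\lambda^{-2}\langle dBv,du\rangle=\langle Bv,P_\mu g\rangle .
$$
We subtract and use \eqref{eq_1}, \eqref{eq_2} and \eqref{eq_3}. The result is $P_\mu BR'=RP_\mu A^*+O(\eps)$ in operator norm. Since $\|R-RP_\mu\|\le\lambda$, the estimate \eqref{eq_4} yields
\begin{equation}\label{eq_5}
R'=ARA^*+O(\eps).
\end{equation}
By iii., $AR=JR+O(\eps)$. This proves Part 2, with exponent $\delta/2$.

\emph{Part 3.} By ii., $A^*AR=R+O(\eps)$. So \eqref{eq_5} gives $R'^k=AR^kA^*+O(\eps)$ for each $k\ge1$. By polynomial approximation, $\|F(R')-AF(R)A^*\|\to0$ as $\lambda\to0$ for every continuous $F$ on $[0,1]$ with $F(0)=0$. We take $F(x)=e^{1-1/x}$ and $\lambda=t^{-1/2}$, and replace $A$ with $J$ using iii.
\end{proof}

\section{The asymptotics in pure degrees}\label{sec_pure}

In this section, $p$ is a pure degree and $\kappa=Q/(2r)$. We write $\kappa!=\int_0^\infty s^\kappa e^{-s}ds$.

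\subsection{The spectral density and the heat trace}
We transport the Hodge scalar products to $H^p(\fg_0)$ and $H^{p+1}(\fg_0)$ by the isomorphisms $\sigma$ of Lemma \ref{lem_weights}. Let $c\in(0,\infty)$ be the constant of Proposition \ref{prop_rumin} for the Rumin complex of $G_0$ with these scalar products.

\begin{theorem}\label{thm_pure}
If \eqref{eq_acyclic} holds and $p$ is pure, then
$$
N'(\lambda)\sim c\,\lambda^{Q/r}\quad(\lambda\to0),\qquad 
\Theta'(t)\sim c\,\kappa!\,t^{-\kappa}\quad(t\to\infty).
$$
If $G$ is Carnot, then $N'(\lambda)=c\lambda^{Q/r}(1+O(\lambda^\delta))$ for some $\delta>0$.
\end{theorem}

\begin{proof}
The statement on $\Theta'$ follows from the one on $N'$, since $N'$ grows polynomially at infinity. If $G$ is Carnot, we apply Theorem \ref{thm_main} with the Rumin model. In general, we pass from $G$ to $G_0$ one dyadic scale at a time.

\emph{Step 1: a family of scalar products.} Let $j\in\{p,p+1\}$. Represent a Hodge orthonormal basis of $H^j(\fg)$ by cocycles $a_i$ with weights at most $w_j$, and set
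$$
a_i^\tau=\tau^{w_j}\delta_{1/\tau}^*a_i .
$$
These are polynomial in $\tau$. By Lemma \ref{lem_weights}, they represent a basis of $H^j(\fg_\tau)$ for every $\tau\in[0,1]$. The ranks of $d_0$ into and out of degree $j$ are lower semicontinuous in $\tau$ and have a constant sum, so they are constant. We can therefore choose scalar products, continuous in $\tau\in[0,1]$, for which the $a_i^\tau$ are orthonormal and orthogonal to the coboundaries. In the other degrees we fix any scalar products.

Let $N_\tau$ be the resulting spectral density on $G_\tau$. Theorem \ref{thm_main} gives $N'\simeq N_1$. The Carnot case, applied to a compact quotient of $G_0$ with the scalar products at $\tau=0$, gives
\begin{equation}\label{eq_N0}
N_0(s)\sim c\,s^{Q/r}\qquad(s\to0).
\end{equation}
Here a change of covolume is harmless, since it multiplies both Hodge scalar products by the same constant.

\emph{Step 2: one dyadic scale.} The map $\delta_2:G_{\tau/2}\to G_\tau$ is an isomorphism. It multiplies volumes by $2^Q$, and $\delta_2^*a_i^\tau=2^{w_j}a_i^{\tau/2}$. We transport the scalar products of $G_\tau$ to $G_{\tau/2}$, and multiply the norms in degree $j\in\{p,p+1\}$ by $2^{w_j}$. The new scalar products induce the same ones on cohomology as those of Step 1, and their spectral density is $2^QN_\tau(2^{-r}\lambda)$.

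Both choices extend continuously to $\tau=0$, and the relevant ranks of $d_0$ are constant. So Proposition \ref{prop_change} applies uniformly in $\tau\in(0,1]$, and for small $\lambda$
$$
N_{\tau/2}\big((1-C\lambda^\delta)2^r\lambda\big)\le2^QN_\tau(\lambda)\le N_{\tau/2}\big((1+C\lambda^\delta)2^r\lambda\big).
$$
Fix a small $s>0$. Given $\lambda\le s$, choose $k$ with $2^{-r}s<2^{rk}\lambda\le s$, and iterate $k$ times. By induction, the $l$-th argument stays within a factor $2$ of $2^{rl}\lambda$, so the errors form a geometric series with sum $O(s^\delta)$. Hence
\begin{equation}\label{eq_iter}
N_{2^{-k}}\big((1-C's^\delta)2^{rk}\lambda\big)\le2^{kQ}N_1(\lambda)\le N_{2^{-k}}\big((1+C's^\delta)2^{rk}\lambda\big).
\end{equation}

\emph{Step 3: the limit $\tau\to0$.} In exponential coordinates, and after conjugation by constant matrices, the $D_\tau$ act on a fixed $L^2$ space. They have $C_c^\infty$ as a common core, and their coefficients converge locally smoothly. So $F(\Delta_\tau)\to F(\Delta_0)$ strongly for $F\in C_c^\infty(\bR)$. By local elliptic estimates, the kernels are bounded in every $C^m_{\rm loc}$, so they converge locally smoothly.

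Thus the traces of $F(\Delta_\tau)$ and of $d^*dF(\Delta_\tau)$ on $p$-forms converge. The second shows that $dN_\tau\to dN_0$ vaguely on $(0,\infty)$. The first shows that no mass concentrates at $0$, because $\Delta_0$ has no kernel. So $N_\tau\to N_0$ at every continuity point of $N_0$.

We divide \eqref{eq_iter} by $(2^{rk}\lambda)^{Q/r}$ and let $\lambda\to0$. Every limit point of $N_1(\lambda)/\lambda^{Q/r}$ lies between
$$
\inf_{s'}\frac{N_0((1-2C's^\delta)s')}{s'^{\,Q/r}}\qquad\text{and}\qquad\sup_{s'}\frac{N_0((1+2C's^\delta)s')}{s'^{\,Q/r}},
$$
where $s'\in[2^{-r}s,s]$. By \eqref{eq_N0}, both bounds tend to $c$ as $s\to0$.
\end{proof}

\subsection{The local limit theorem}
Let $k'_t$ be the kernel of $S'_t=e^{-tL'}P'$ on $\tM$. Let $k_t$ be the kernel of $S_t=e^{-tL}P$ in either model, and set $k_t^{ab}=\langle k_te_b,e_a\rangle$. In the Rumin model, homogeneity gives $k_t(g,h)=t^{-\kappa}k_1(\delta_Rg,\delta_Rh)$ with $R=t^{-1/(2r)}$.

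\begin{theorem}\label{thm_llt}
If \eqref{eq_acyclic} holds and $p$ is pure, then
$$
\lim_{t\to\infty}t^{\kappa}\sup_{x,y\in\tM}\Big|k'_t(x,y)-\sum_{a,b}k_t^{ab}(\phi(x),\phi(y))\,\eta_a(x)\otimes\eta_b(y)\Big|=0 .
$$
\end{theorem}

\begin{proof}
By Theorems \ref{thm_main} and \ref{thm_pure}, $S_t$ and $S'_t$ have traces $O(t^{-\kappa})$. Split the spectrum of the model at $\mu=t^{-1/4}$. Below $\mu$ we use \eqref{eq_low} and Proposition \ref{prop_ABH}. Above $\mu$ we use the decay of the exponential, with \eqref{eq_ell} or Proposition \ref{prop_rumin}. We find that
\begin{equation}\label{eq_small}
\|(A^*A-1)S_t\|+\|(A-J)S_t\|+\|X_iS_t\|\longrightarrow0 .
\end{equation}
Set $b=AS_{t/2}A^*$ and $b'=S'_{t/2}$, so that $\|b'-b\|\to0$ by Theorem \ref{thm_main} and \eqref{eq_small}. We have
$$
S'_t-AS_tA^*=(b'-b)b'+b(b'-b)+AS_{t/2}(A^*A-1)S_{t/2}A^* .
$$
Each term is a product containing a factor whose norm tends to $0$ and a factor of trace $O(t^{-\kappa})$. Using \eqref{eq_small} again, we see that $E=S'_t-JS_tJ^*$ satisfies
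\begin{equation}\label{eq_trace}
\tr_\Gamma|E|=o(t^{-\kappa}).
\end{equation}

We now bound the derivatives of the kernels. Elliptic estimates, applied to $x\mapsto k'_{t/2}(x,\cdot)\in L^2$, bound the squared norms of this map and of its first derivatives by $C\sum_{l\le m}\tr_\Gamma(L'^{\,2l}S'_t)=O(t^{-\kappa})$. By the semigroup law, $k'_t$ is $O(t^{-\kappa})$ in $C^1$. On the model, left invariance gives $\|k_{t/2}(g,\cdot)\|^2=\Theta(t)$ and
$$
\|X_ik_{t/2}(g,\cdot)\|^2\le\|X_iS_{t/4}\|^2\,\Theta(t/2)=o(t^{-\kappa}).
$$
So $k_t$ is $O(t^{-\kappa})$ and its first derivatives are $o(t^{-\kappa})$. The kernel of $JS_tJ^*$ is therefore $O(t^{-\kappa})$ in $C^1$, and it differs from the sum in the statement by $o(t^{-\kappa})$.

If each of $\psi,\psi'$ is supported in a fundamental domain, the polar decomposition of $E$ gives $|\langle E\psi,\psi'\rangle|\le\tr_\Gamma|E|\,\|\psi\|\,\|\psi'\|$. We take approximate Dirac masses of small radius $s$ at $y$ and $x$, and obtain
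$$
|E(x,y)|\le Cs^{-\dim M}\tr_\Gamma|E|+Cs\,t^{-\kappa}.
$$
We conclude by \eqref{eq_trace}, letting $t\to\infty$ and then $s\to0$.
\end{proof}

\section{The constants for Heisenberg manifolds}

We now compute $c$ when $M$ is the oriented circle bundle of Euler number $k>0$ over the $2$-torus, with any Riemannian metric, and $\tM$ is its universal covering.

\subsection{The Heisenberg group and its weights}
Let $X,Y,Z=[X,Y]$ be a basis of $\fg$, with dual basis $x,y,z$, so that $dz=-x\wedge y$. The spaces $E_0^0$, $E_0^1$ and $E_0^2$ have the bases $(1)$, $(x,y)$ and $(x\wedge z,y\wedge z)$, of weights $0$, $1$ and $3$. Hence $Q=4$, with $r=1$ for $p=0$ and $r=2$ for $p=1$. For the moment, we declare these bases orthonormal and use the Haar measure $x\wedge y\wedge z$.

\subsection{The operator $d_c$ and its spectrum}
On functions, $d_c^*d_c=-X^2-Y^2$. In degree one,
$$
d_c(fx+gy)=(Xh-Zf)\,x\wedge z+(Yh-Zg)\,y\wedge z,\qquad h=Xg-Yf .
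$$
Up to an isometry of the target, this is the symmetric operator $(f,g)\mapsto(Yh-Zg,\,Zf-Xh)$.

In the Schr\"odinger representation with $Z=i\tau$ and $\tau>0$, the operator $a=(X-iY)/\sqrt{2\tau}$ satisfies $[a,a^*]=1$. In the coordinates $(f\pm ig)/\sqrt2$, our operator has the matrix
$$
\tau\begin{pmatrix}a^*a-1&a^{*2}\\ a^2&a^*a+2\end{pmatrix}.
$$
Let $h_l$ be the Hermite basis. The vectors $(h_0,0)$ and $(h_1,0)$ have eigenvalues $-\tau$ and $0$. For $l\ge1$, the plane spanned by $(h_{l+1},0)$ and $(0,h_{l-1})$ carries the block
$$
\tau\begin{pmatrix}l&\sqrt{l(l+1)}\\ \sqrt{l(l+1)}&l+1\end{pmatrix},
$$
with eigenvalues $0$ and $(2l+1)\tau$. The case $\tau<0$ follows by complex conjugation.

The non-zero singular values of $d_c$ in degree one are thus $(2l+1)|\tau|$ for $l\ge0$. These are also the eigenvalues of $-X^2-Y^2$. The Plancherel measure is $|\tau|\,d\tau/(4\pi^2)$, so the density of those not exceeding $s$ is
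\begin{equation}\label{eq_32}
\frac{s^2}{4\pi^2}\sum_{l\ge0}\frac1{(2l+1)^2}=\frac{s^2}{32}.
\end{equation}

\subsection{The Hodge scalar products}
Let $q$ be the Gram matrix of the harmonic forms representing a basis $x_0,y_0$ of $H^1(M;\mathbb Z)$. If $z_0$ is left-invariant with $dz_0=-x_0\wedge y_0$, then $|\int_Mx_0\wedge y_0\wedge z_0|=1/k$.

We now choose $x,y$ orthonormal for the Hodge scalar product. Then $x\wedge y=\pm(\det q)^{-1/2}x_0\wedge y_0$, and $\Gamma$ has covolume
$$
V=\Big|\int_Mx\wedge y\wedge z\Big|=\frac1{k\det q}.
$$
The Hodge star identifies $H^2(M;\bR)$ isometrically with the dual of $H^1(M;\bR)$. So the classes of $x\wedge z$ and $y\wedge z$ are orthogonal and have norm $V$. The class of $1$ has norm $\vol(M)^{1/2}$.

\subsection{The heat traces}
By \eqref{eq_32}, the Rumin model has the spectral densities
$$
V\,\frac{(\vol(M)\lambda^2)^2}{32}\quad\text{for }p=0,\qquad 
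V\,\frac{(\lambda/V)^2}{32}\quad\text{for }p=1 .
$$
Theorem \ref{thm_pure} gives, for the Laplacians $\Delta_0$ and $\Delta_1$ on functions and on $1$-forms,
$$
\tr_\Gamma e^{-t\Delta_0}\sim\frac{\vol(M)^2}{16\,k\det q}\;t^{-2},\qquad 
\tr_\Gamma e^{-t\Delta_1}\sim\frac{k\det q}{32}\;t^{-1}.
$$
In particular, for every $k$ and every Riemannian metric,
$$
\lim_{t\to\infty}t^3\,\big(\tr_\Gamma e^{-t\Delta_0}\big)\big(\tr_\Gamma e^{-t\Delta_1}\big)=\frac{\vol(M)^2}{512}.
$$

\end{document}
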